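\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Imm}{\mathrm{Imm}}
\newcommand{\ep}{\epsilon}
\newcommand{\su}{\subseteq}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Curves of bounded curvature in a disc]
{Regular homotopy of curves \\ of bounded curvature in a disc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X_R$ be the space of closed immersed plane curves of curvature at most $1$
lying in the open disc of radius $R$. Gromov has suggested that $3+\ep$ is the
least radius at which such curves become flexible.

We show that the inclusion of $X_R$ in the space of all immersions is bijective on
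$\pi_0,\dots,\pi_j$ if and only if $R>j+3$. So $3$ is the exact threshold for the
Whitney--Graustein theorem, and no radius suffices for all families.
We also list the components of $X_R$ for every $R$.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Closed immersed plane curves have been classified up to regular homotopy in \cite{w},
by their rotation number. By \cite{s}, each component of the space $\Imm$ of these curves
has the weak homotopy type of a circle. A bound on the curvature does not affect this,
since curves may be enlarged, and neither does a bound on the size.
The two bounds together do.
Gromov's work on overtwisted immersions \cite{g1},\cite{g2} raises the question of how large
a disc must be for curves of curvature at most $1$ to be flexible in it.
In a footnote in \cite{g2} he suggests that the least radius is $3+\ep$, and points to a
pattern of three circles which seems to give the lower bound $1+2/\sqrt3$.

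The suggestion is informal, and may be read as concerning either single curves or families.
We settle both readings. Let $X_R\su\Imm$ consist of the curves of curvature at most $1$ in
the open disc of radius $R$. We prove:
\begin{enumerate}
\item The components of $X_R$ correspond bijectively to the rotation numbers if and only if $R>3$.
For $2<R\le 3$ there is exactly one further invariant.
\item The inclusion $X_R\to\Imm$ is bijective on $\pi_0,\dots,\pi_j$ whenever $R>j+3$.
\item This range is sharp. In particular the inclusion is not a weak homotopy equivalence for any
finite $R$.
\end{enumerate}
We make no claim about Gromov's overtwisting conjecture for manifolds of higher dimension.

The closest earlier results concern arcs of bounded curvature with prescribed ends in the whole
plane. Their spaces were found to be disconnected in \cite{d}, and their components were
determined in \cite{a},\cite{sz1}. Saldanha and Z\"uhlke \cite{sz2} showed that these spaces can
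contain essential spheres of any dimension. We take two ideas from \cite{sz1},\cite{sz2}:
that the critical curves are those whose tangent oscillates with amplitude exactly $\pi$, and that
a curve may be adjusted by grafting straight segments. None of their results is used.

Section \ref{back} replaces curves by finite sequences of angles.
Section \ref{inv} constructs the invariant which detects the failure of flexibility, and
Section \ref{st} states the theorems.
Sections \ref{small} and \ref{large} treat oscillations of the tangent which are, respectively,
smaller than $\pi$ and at least $\pi$.
We prove (2) in Section \ref{conn}, and (1) and (3) in Section \ref{sharp}.

\section{Background}\label{back}

We identify the plane with $\C$, with real inner product $\la\ ,\ \ra$, and write $D_R$ for the open
disc of radius $R$ about $0$, where $R=\infty$ is allowed.
$\Imm$ is the space of $C^2$ immersions $\gamma:\R/\Z\to\C$, with the $C^2$ topology.
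Write $\gamma'=ve^{i\theta}$ with $v>0$. Then
$$\theta(s+1)=\theta(s)+2\pi w,$$
where $w$ is the rotation number. We fix $w$, and call any $C^1$ function with this periodicity an
\emph{angle function}. The space $X_R$ is defined by $|\theta'|\le v$ and $|\gamma|<R$.
The curves with a given angle function form a convex subset of $\Imm$, and also of $X_R$.

An angle function is \emph{$R$-feasible} if it belongs to a curve in $X_R$. Adding a constant
does not affect this. By scaling, the angle function of any immersion is $\infty$-feasible.
The range of a feasible function is longer than $\pi$, since otherwise the curve could not close.

\begin{lemma}\label{close}
Let $\theta$ be an angle function with range longer than $\pi$, and let $r<R$. There is $\ep>0$ with
the following property. Let $\tilde\theta$ be an angle function with $\sup|\tilde\theta-\theta|<\ep$,
and let $\mu\ge|\tilde\theta'|\,ds$ be a finite measure on $\R/\Z$. Suppose that a path
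$\gamma(s)=p+\int_{[0,s)}e^{i\tilde\theta}d\mu$ satisfies $|\gamma|\le r$ on $[0,1]$ and
$|\gamma(1)-\gamma(0)|<\ep$. Then $\tilde\theta$ is $R$-feasible.
\end{lemma}

\begin{proof}
Choose smooth periodic functions $b_1,b_2,b_3\ge0$ such that the vectors $\int_0^1e^{i\theta}b_l\,ds$
positively span $\C$. For $\tilde\theta$ near $\theta$, every $\zeta\in\C$ then equals
$\int_0^1e^{i\tilde\theta}b\,ds$, for a non-negative combination $b$ of the $b_l$ which has size
$O(|\zeta|)$ and is continuous in $(\tilde\theta,\zeta)$. We refer to the addition of such $b$ to the
speed as \emph{closing up}.

Let $\eta>0$, let $\phi$ be a mollifier, and put $v=\mu*\phi+\eta$. If $\phi$ is narrow enough then
$v>|\tilde\theta'|$. Extend $\gamma$ to $\R$ by the same formula. On $[0,1]$ we have
$|\gamma*\phi|\le r+\ep$, and for small $\eta$ and narrow $\phi$ the derivative of $\gamma*\phi$ is
arbitrarily close in $L^1$ to $ve^{i\tilde\theta}$. So some path with velocity $ve^{i\tilde\theta}$
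lies in $D_{r+2\ep}$ and has endpoints less than $2\ep$ apart. Closing up moves it by $O(\ep)$.
\end{proof}

\begin{lemma}\label{lift}
$R$-feasibility is a $C^1$-open condition. Let $K$ be a compact metric space and $L\su K$ closed.
Let $\theta_x$, $x\in K$, be a $C^1$-continuous family of $\infty$-feasible functions which are
$R$-feasible for $x\in L$. Then there is a continuous family $\gamma_x\in\Imm$ with angle functions
$\theta_x$ and with $\gamma_x\in X_R$ for $x\in L$. Any two such families are homotopic through such
families.
\end{lemma}

\begin{proof}
Given a curve in $X_R$, add a small positive constant to its speed, replace its angle function by a
$C^1$-close one, and close up. This proves openness and gives local families. For $x\notin L$ do the
same with $R=\infty$, on a neighborhood missing $L$. By convexity the local families may be combined
by a partition of unity, and two families may be joined linearly.
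\end{proof}

Let $V_N$ be the $N$-dimensional affine space of sequences $(y_j)_{j\in\Z}$ with $y_{j+N}=y_j+2\pi w$.
Fix a smooth increasing bijection $\chi$ of $[0,1]$ whose derivatives vanish at the endpoints.
For $y\in V_N$ put
$$\theta_y(s)=y_j+(y_{j+1}-y_j)\,\chi(Ns-j),\qquad j/N\le s\le (j+1)/N.$$
The points $j/N$ are the \emph{nodes}. We call $y$ feasible if $\theta_y$ is. Let
$F_N\su G_N\su V_N$ be the open sets of $R$-feasible and of $\infty$-feasible sequences.
The \emph{sample} of an angle function $\theta$ is the sequence $y_j=\theta(j/N)$.

\begin{lemma}\label{sample}
Let $\theta_x$ be a compact family of $R$-feasible functions, with samples $y(x)$. If $N$ is large
then $(1-t)\theta_x+t\theta_{y(x)}$ is $R$-feasible for all $x$ and all $t\in[0,1]$.
\end{lemma}

\begin{proof}
Lift the family to curves $\gamma_x\in X_R$ with speeds $v_x$. The interpolated function
$\tilde\theta$ is uniformly close to $\theta_x$. Between consecutive nodes its variation is at most
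that of $\theta_x$. So there is $\mu\ge|\tilde\theta'|\,ds$ having the same mass as $v_x\,ds$ between
any two consecutive nodes. The resulting path is uniformly close to $\gamma_x$, and
Lemma \ref{close} applies, uniformly in $x$ by compactness.
\end{proof}

An \emph{itinerary} is a point of the convex polyhedron
$$\Theta_n=\{a\in V_{2n}\ :\ a_0\le a_1\ge a_2\le a_3\ge\cdots\},\qquad n\ge1.$$
The $a_i$ are its \emph{turning points} and the numbers $g_i=|a_{i+1}-a_i|$ are its \emph{gaps}.
The only relation among the gaps of one period is $\sum(-1)^ig_i=2\pi w$, and $\partial\Theta_n$ is
the set where some gap vanishes. A function \emph{has itinerary} $a$ if $\R$ can be cut periodically
into consecutive intervals, possibly points, on the $i$th of which it runs monotonically from $a_i$ to
$a_{i+1}$. The corresponding part of a curve is its $i$th \emph{arc}.

A \emph{track} is a closed $C^1$ curve whose tangent angle is a $1$-Lipschitz function of arc length.
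Suppose a track in $D_R$ has itinerary $a$. Then every angle function with itinerary $a$ is
$R$-feasible. Indeed, transport the arc length of the track, arc by arc and direction by direction,
to a measure $\mu$, and use Lemma \ref{close}. So feasibility depends only on the itinerary, and may
be verified by drawing a track. For $n\ge2$, a zero gap may be deleted together with its two turning
points. If $w\ne0$, all monotone angle functions are $R$-feasible for $R>1$, the track being the unit
circle.

A pair $(G,F)$ is \emph{$k$-connected} if for $j\le k$ every map $(D^j,\partial D^j)\to(G,F)$ is
homotopic rel boundary into $F$. For $k<0$ this is no condition. We will use the following standard
form of general position.

\begin{lemma}\label{strata}
Let a manifold $Y$ be partitioned into submanifolds $S_1,\dots,S_m$. Assume that each
$Y_l=S_1\cup\dots\cup S_l$ is open, and that $S_l=S_l\times 0$ has an open neighborhood
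$S_l\times\R^{c_l}$ in $Y_l$. Let $F\su G\su Y$ be open. If $(G\cap S_l,F\cap S_l)$ is
$(k-c_l)$-connected for every $l$, then $(G,F)$ is $k$-connected.
\end{lemma}

\begin{proof}
Shrinking the neighborhoods, we may assume $G=Y$. Recall that if $A,B$ are open and $(B,A\cap B)$ is
$k$-connected, then so is $(A\cup B,A)$ (\cite{td}, Section 6.7). Assume by induction that
$(Y_{l-1},F\cap Y_{l-1})$ is $k$-connected, and put $Y'=Y_{l-1}\cup(F\cap Y_l)$. Then $(Y',F\cap Y_l)$
is $k$-connected. Next, $Y_l=Y'\cup(S_l\times\R^{c_l})$, and
$$\big(S_l\times\R^{c_l},\ Y'\cap(S_l\times\R^{c_l})\big)
=(S_l,F\cap S_l)\times(\R^{c_l},\R^{c_l}-0).$$
Up to weak equivalence this pair has relative cells only in dimensions at least $(k-c_l+1)+c_l$.
So $(Y_l,Y')$ is $k$-connected as well.
\end{proof}

\section{The invariant}\label{inv}

\begin{dfn}
An \emph{$m$-swing} of $\theta$ is a sequence $s_0<\dots<s_m$ such that, for some $\alpha$, we have
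$\alpha\le\theta\le\alpha+\pi$ on $[s_0,s_m]$, and the values $\theta(s_i)$ are alternately $\alpha$
and $\alpha+\pi$, in either order.
\end{dfn}

\begin{lemma}\label{swing}
An $R$-feasible function has no $m$-swing with $m\ge R$.
\end{lemma}

\begin{proof}
Along the swing, the curve advances in the direction $\alpha+\pi/2$ by
$\int\sin(\theta-\alpha)\,v\,ds\ge\int\sin(\theta-\alpha)\,|d\theta|\ge2m$. So $2m<2R$.
\end{proof}

For $2<R<\infty$ let $M\ge2$ be the integer with
$$M<R\le M+1.$$
There are then no $(M+1)$-swings. We will show that, as a result, the $M$-swings form a cycle.

Let $I=(j_1<\dots<j_{M-1})$ be integers, considered up to translation by $N$. Let $Q_I$ be the set of
$y\in F_N$ for which $\theta_y$ has an $M$-swing with $\theta_y(s_0)=\alpha$ and $s_k=j_k/N$ for
$1\le k\le M-1$. For $y\in Q_I$, let $J$ be the maximal interval containing the swing on which
$\alpha\le\theta_y\le\alpha+\pi$. The length of $J$ is less than $1$. Otherwise $w=0$ and $\theta_y$
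stays in this strip forever, giving swings of every length.

It follows that only finitely many $Q_I$ are non-empty, and that each is closed in $F_N$. Also the
$j_k$ are distinct mod $N$, so $Q_I$ lies in the affine subspace $L_I$ of codimension $M-2$ on which
$y_{j_1}-y_{j_2}=\pi$, $y_{j_2}-y_{j_3}=-\pi$, and so on.

A point of $J$ at which $\theta_y$ equals $\alpha$ or $\alpha+\pi$ is a \emph{contact}. Group
consecutive contacts on the same level into \emph{blocks}. As there is no $(M+1)$-swing, there are
exactly $M+1$ blocks. We number them $0,\dots,M$, so that block $0$ is on the lower level and $j_k/N$
is in block $k$. The endpoints of $J$ lie in blocks $0$ and $M$. The other blocks are called
\emph{inner}.

The locally finite family of hyperplanes $y_j-y_l\in\pi\Z$, $j\not\equiv l \bmod N$, cuts $V_N$ into
relatively open \emph{faces}. Whether a point of $F_N$ lies in $Q_I$ depends only on its face.
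Let $Z$ be the locally finite chain in $F_N$ obtained by summing, over all $I$, the faces of
codimension $M-2$ which meet $Q_I$.

\begin{prop}\label{cycle}
$Z$ is a mod $2$ cycle in $F_N$. If $M=2$, the number of $I$ with $y\in Q_I$ is the same for all
generic $y$ in a given component of $F_N$.
\end{prop}

\begin{proof}
Let $y\in F_N$ lie in a face $\tau$ of codimension $M-1$. Only those $I$ with $y\in Q_I$ can
contribute to the coefficient of $\tau$ in $\partial Z$. For such $I$, the face $\tau$ has two sides in
$L_I$, and at most one index $j$ mod $N$ other than the $j_k$ has $y_j\equiv\alpha\bmod\pi$.

Suppose that no inner block contains an extra node of this kind. Just before $J$ we have
$\theta_y<\alpha$, and just after $J$ the function lies strictly beyond the level of block $M$.
Both facts survive a small perturbation, so the swing survives every small perturbation within $L_I$.
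Thus both sides of $\tau$ lie in $Q_I$, and $I$ contributes $0$.

Otherwise an extra node $j/N$ lies in an inner block $k$. Moving $y_j$ into the strip preserves the
swing, and moving it out of the strip destroys it. So $I$ contributes $1$. Let $I'$ be obtained from
$I$ by replacing $j_k$ with $j$. Then $y\in Q_{I'}$, and the extra node for $I'$ is $j_k/N$.
So $I\mapsto I'$ pairs off the tuples which contribute $1$.

If $M=2$ then $Q_I$ and $Q_{I'}$ occupy the opposite sides $y_j<y_{j_1}$ and $y_j>y_{j_1}$ of $\tau$.
So the number in question does not change across any wall.
\end{proof}

Since $F_N$ is a manifold, the mod $2$ intersection number with $Z$ is defined on
$H_{M-2}(F_N;\Z/2)$.

\section{Statement of results}\label{st}

\begin{thm}\label{main}
Let $M\ge2$ be an integer and let $M<R\le M+1$.
\begin{enumerate}
\item The pair $(\Imm,X_R)$ is $(M-2)$-connected.
\item For every rotation number there is a map $S^{M-2}\to X_R$, into the curves with that rotation
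number, which is null-homotopic in $\Imm$ and non-zero in $\widetilde H_{M-2}(X_R;\Z/2)$.
\end{enumerate}
\end{thm}

\begin{thm}\label{comp}
$X_R$ is empty for $R\le1$. For larger $R$ its components are as follows.
\begin{enumerate}
\item If $1<R\le2$, there is one for each rotation number $w\ne0$, and none for $w=0$.
\item If $2<R\le3$, there is one for each pair $(w,n)\ne(0,0)$ with $w\in\Z$ and $n\ge0$.
For $n=0$ it contains a multiple of the unit circle. For $n\ge1$ it contains the curves of $X_R$ with
itinerary in $\Theta_n$ and all gaps greater than $\pi$.
\item If $R>3$, there is one for each $w\in\Z$.
\end{enumerate}
\end{thm}

Together these show that $X_R\to\Imm$ is bijective on $\pi_0,\dots,\pi_j$, for all base points, if and
only if $R>j+3$.

\section{Small gaps}\label{small}

Let $P_n\su\Theta_n$ be the set of itineraries having some gap smaller than $\pi$.
It contains $\partial\Theta_n$.

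\begin{prop}\label{flat}
Let $1<R\le\infty$. A compact family of $R$-feasible itineraries in $P_n$ can be deformed into
$\partial\Theta_n$ through $R$-feasible itineraries, in such a way that no gap ever increases.
Hence $F_{2n}\cap\partial\Theta_n\to F_{2n}\cap P_n$ is a weak homotopy equivalence.
\end{prop}

\begin{proof}
We first describe a deformation attached to one index $i$, defined where $g_i<\pi$. We take $i$ odd,
the even case being its mirror image. Lift the family to curves in $X_R$ by Lemma \ref{lift}, and rotate
so that $a_i=\beta$ and $a_{i+1}=-\beta$, where $0\le\beta<\pi/2$. For $|\sigma|\le\beta$ put
$$A_+(\sigma)=\int_{\text{arcs }i-1,\,i}\frac{\sin\big((\theta-\sigma)_+\big)}{\cos\sigma}\,d\ell,
\qquad
A_-(\sigma)=\int_{\text{arcs }i,\,i+1}\frac{\sin\big((\sigma-\theta)_+\big)}{\cos\sigma}\,d\ell,$$
where $\ell$ is arc length. Where they are non-zero, the integrands equal
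$|\tan\theta-\tan\sigma|\cos\theta$. So if $\beta>0$ then $A_+$ decreases strictly to $A_+(\beta)=0$,
and $A_-$ increases strictly from $A_-(-\beta)=0$.

Define $\sigma_\pm(A)$ by $A_\pm(\sigma_\pm)=A$. The three quantities
$$\sigma_+-a_{i-1},\qquad \sigma_+-\sigma_-,\qquad a_{i+2}-\sigma_-$$
are strictly decreasing in $A$, and the middle one changes sign. Let $A^*\ge 0$ be the first value at
which one of them vanishes. At time $t\in[0,1]$ we replace $a_i,a_{i+1}$ by
$\sigma_+(tA^*),\sigma_-(tA^*)$. If $\beta=0$ we do nothing. This is continuous in $t$ and in the
parameter of the family: for $\beta>0$ by strict monotonicity, and at $\beta=0$ because
$|\sigma_\pm|\le\beta$. No gap increases, and at time $1$ some gap is zero.

We check that the new itinerary is feasible. Take the piece of the curve from a point of arc $i-1$
where $\theta=\sigma_+$ to a point of arc $i+1$ where $\theta=\sigma_-$. (If $n=1$ then feasibility
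forces $w>0$, so this piece is shorter than the whole curve.) On it $|\theta|\le\beta$, so it is the
graph of a function $f$. Let $\tilde f$ have the same initial value as $f$, and derivative
$$\tilde f'=\max\big(\tan\sigma_-,\ \min(f',\tan\sigma_+)\big).$$
Since $A_+(\sigma_+)=A_-(\sigma_-)$, it also has the same final value. The difference $f-\tilde f$ first
increases and then decreases, so $\tilde f\le f$. The function $\tilde f$ is concave, so its graph lies
above the chord. Thus the graph of $\tilde f$ lies in the convex hull of the graph of $f$, and so in
$D_R$. It has the same end tangents, and its curvature is almost everywhere either zero or that of $f$.
Substituting it for the graph of $f$ gives a track with the new itinerary.

Now choose $\delta>0$ such that every member of the family has a gap at most $\pi-2\delta$. Let
$\lambda:\R\to[0,1]$ be continuous, equal to $1$ up to $\pi-2\delta$ and to $0$ from $\pi-\delta$ on.
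For $i=0,\dots,2n-1$ in turn, run the $i$th deformation up to time $\lambda(g_i)$. Since gaps never
increase, each member undergoes at least one deformation in full, and from then on stays in
$\partial\Theta_n$. Members which start in $\partial\Theta_n$ also stay there, which gives the last
statement.
\end{proof}

\section{Large gaps}\label{large}

When no gap is smaller than $\pi$, feasibility is given by explicit inequalities.

\begin{prop}\label{crit}
Let $\rho\ge1$ and let $a\in\Theta_n$ have all gaps at least $\pi$. There is a track with itinerary $a$
in the closed disc of radius $\rho+1$ if and only if there are numbers $u_i=u_{i+2n}$ with
$|u_i|\le\rho-1$ and
\begin{equation}\label{ineq}
\arcsin\frac{u_i+1}{\rho}-\arcsin\frac{u_{i+1}-1}{\rho}\ \le\ g_i-\pi\qquad\text{for all } i.
\end{equation}
\end{prop}

\begin{proof}
Let $\nu(\theta)$ be the left unit normal to the direction $\theta$. The number $u_i$ will be
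$(-1)^i\la\gamma,\nu\ra$ at the $i$th turning point. Reflection exchanges even and odd arcs, so we
consider only an even arc. On it $\theta$ increases from $a_i$ to $a_{i+1}=a_i+\pi+x$, where $x\ge0$.
Let $c=\gamma+\nu$ be the center of the left tangent unit circle. The curvature bound says that $c$
moves only forward in the direction $\theta$. Put $\nu_0=\nu(a_i)$, $\nu_1=\nu(a_{i+1})$, and
$$\xi=u_i+1=\la c,\nu_0\ra\ \text{ at the start},\qquad
\eta=u_{i+1}-1=-\la c,\nu_1\ra\ \text{ at the end}.$$

Assume the track is given. At any point of the arc, with direction $\theta$, we have
\begin{equation}\label{three}
\begin{aligned}
-\la c,\nu(\theta)\ra&\le\rho,\\
\la c,\nu_0\ra&\ge\xi&&\text{if }\theta\le a_i+\pi,\\
\la c,\nu_1\ra&\ge-\eta&&\text{if }\theta\ge a_{i+1}-\pi.
\end{aligned}
\end{equation}
Taking $\theta=a_i,\ a_i+\pi,\ a_{i+1}-\pi,\ a_{i+1}$ gives $|\xi|,|\eta|\le\rho$. Applied to all arcs,
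this gives $|u_i|\le\rho-1$. Write $\xi=\rho\sin\varphi$ and $\eta=\rho\sin\psi$ with
$|\varphi|,|\psi|\le\pi/2$. We must show $\varphi-\psi\le x$. If not, choose $\beta$ with
$$\pi/2-\varphi<\beta<\pi/2-\psi-x.$$
Then $0<\beta\le x+\beta<\pi$, and $\xi>\rho\cos\beta$ and $\eta<\rho\cos(x+\beta)$.
At $\theta=a_i+\pi-\beta$ all three inequalities (\ref{three}) apply, and
$$-\sin x\cdot\nu(\theta)=\sin(x+\beta)\,\nu_0+\sin\beta\cdot\nu_1.$$
Taking the inner product with $c$ we get
\begin{align*}
\rho\sin x&\ge\xi\sin(x+\beta)-\eta\sin\beta\\
&>\rho\big(\cos\beta\sin(x+\beta)-\cos(x+\beta)\sin\beta\big)=\rho\sin x,
\end{align*}
a contradiction.

Conversely, given the $u_i$, place the $i$th turning point at $(-1)^iu_i\,\nu(a_i)$. On our arc, $c$ must
then travel from $\xi\nu_0$ to $-\eta\nu_1$. Let it first move straight in the direction $a_i$, until it
reaches the circle of radius $\rho$ at polar angle $a_i+\varphi$. Let it follow this circle
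counterclockwise to polar angle $a_i+x+\psi$, which is possible by (\ref{ineq}). From there it moves
straight in the direction $a_{i+1}$ to $-\eta\nu_1$. The directions of these motions increase, and lie in
$[a_i,a_{i+1}]$. Let $\theta$ run from $a_i$ to $a_{i+1}$, performing each motion when $\theta$ equals its
direction. Then $\gamma=c-\nu(\theta)$ is the required arc.
\end{proof}

For $T\su\Z/2n$, let $A_T\su\Theta_n$ be the set where $g_i=\pi$ for $i\in T$ and $g_i>\pi$ for
$i\notin T$. If $T$ is everything then $A_T$ contains no feasible itinerary, since the range has length
$\pi$. Any other non-empty $A_T$ is a relatively open convex set of codimension $|T|$.

\begin{prop}\label{convex}
Let $2<R\le\infty$. The $R$-feasible itineraries in $\Theta_n$ with all gaps at least $\pi$ form a convex
set. If $R>M$ for an integer $M\ge 2$, this set meets every non-empty $A_T$ with $T\ne\Z/2n$ and
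$|T|\le M-2$.
\end{prop}

\begin{proof}
Fix $\rho$ and use the variables $\psi_i=\arcsin((u_i-1)/\rho)$, which range over an interval.
Then (\ref{ineq}) reads $f(\psi_i)-\psi_{i+1}\le g_i-\pi$, where $f(\psi)=\arcsin(\sin\psi+2/\rho)$.
Differentiating twice gives
$$f''\cos^3f=(\sin f-\sin\psi)(1+\sin f\sin\psi)\ge0,$$
so $f$ is convex. Hence the solutions $(a,\psi)$ form a convex set, and so does their projection.
The feasible set is the increasing union of these projections over $1\le\rho<R-1$.

For the second statement take $\rho=M-1$. The gaps in $T$ join the turning points into groups, each of
size $k\le M-1$. On such a group let $u_i$ take the values $1-k,3-k,\dots,k-1$ in order. Then
(\ref{ineq}) holds for $i\in T$. For a gap $i\notin T$, between groups of sizes $k$ and $k'$, it says
$$g_i-\pi\ge m_i:=\arcsin(k/\rho)+\arcsin(k'/\rho).$$
We must meet these conditions together with $\sum_{i\notin T}(-1)^i(g_i-\pi)=2\pi w$. This is clearly
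possible if indices of both parities occur outside $T$. If not, $T$ contains all $n$ indices of one
parity, so $n\le M-2<\rho$. As $A_T$ is non-empty, $w\ne0$ and the relation reads
$\sum_{i\notin T}(g_i-\pi)=2\pi|w|$. The sizes of the groups add up to $2n$, and
$\arcsin t\le\pi t/2$ on $[0,1]$. So $\sum m_i\le2\pi n/\rho<2\pi$, and again the conditions can be met.
\end{proof}

\section{Proof of connectivity}\label{conn}

We prove Theorem \ref{main}(1). Call a subset $S\su V_N$ \emph{good} if $(G_N\cap S,F_N\cap S)$ is
$(M-2)$-connected.

The signs $+,0,-$ of the differences $y_{j+1}-y_j$ divide $V_N$ into finitely many relatively open convex
\emph{cells}. Let $C$ be a cell whose non-zero signs change $2n$ times in a period. If $n=0$ then $C$ is
good, since it lies in $F_N$ when $w\ne0$ and misses $G_N$ when $w=0$. If $n\ge1$, recording the extreme
values gives an affine map of $C$ onto $\operatorname{int}\Theta_n$. This map has convex fibers and a
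continuous section, and feasibility depends only on the image. So $C$ is good if
$\operatorname{int}\Theta_n$ is.

We show by induction on $n$ that $\operatorname{int}\Theta_n$ is good. The manifold $\partial\Theta_n$ is a
union of cells of $V_{2n}$ with fewer than $2n$ sign changes. These are good, so $\partial\Theta_n$ is good
by Lemma \ref{strata}. By Proposition \ref{flat}, applied for $R$ and for $\infty$, the set $P_n$ is good.
The sets $F_{2n}\cap P_n$ and $G_{2n}\cap P_n$ are manifolds with boundary, hence are homotopy equivalent
to their interiors. So the open set $O=P_n-\partial\Theta_n$ is good.

Now partition $\operatorname{int}\Theta_n$ into $O$ and the non-empty sets $A_T$, in order of increasing
$|T|$. The set $A_{\Z/2n}$ misses $G_{2n}$ and may be ignored. For any other $T$, Lemma \ref{strata}
requires $(G_{2n}\cap A_T,F_{2n}\cap A_T)$ to be $(M-2-|T|)$-connected. If $|T|>M-2$ this is no condition.
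If $|T|\le M-2$, both sets are convex and non-empty by Proposition \ref{convex}. This completes the
induction.

All cells are therefore good, and by Lemma \ref{strata} so is $V_N$, for every $N$.

Finally let $x\mapsto\gamma_x$ be a map $(D^j,\partial D^j)\to(\Imm,X_R)$ with $j\le M-2$, and choose angle
functions $\theta_x$ continuously. Apply Lemma \ref{sample} on $\partial D^j$ with radius $R$, and on $D^j$
with radius $\infty$. This deforms $\theta_x$ to $\theta_{y(x)}$, where $y$ is a map
$(D^j,\partial D^j)\to(G_N,F_N)$. Since $V_N$ is good, we may continue by deforming $y$ rel boundary into
$F_N$. Lift the whole deformation by Lemma \ref{lift}, with $K=D^j\times[0,1]$ and
$L=\partial D^j\times[0,1]\cup D^j\times1$. By the last statement of that lemma, the lift at time $0$ is
homotopic to the given map as a map of pairs. So the given map is homotopic, as a map of pairs, to a map
into $X_R$. \qed

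\section{Proof of sharpness}\label{sharp}

\begin{proof}[Proof of Theorem \ref{comp}]
Every closed curve has a $1$-swing, so $X_R$ is empty for $R\le1$. Part (3) follows from
Theorem \ref{main}(1) and the Whitney--Graustein theorem \cite{w}.

Let $1<R\le3$. By Lemmas \ref{sample} and \ref{lift}, any curve can be deformed in $X_R$ to one whose angle
function is piecewise monotone. That function is either monotone or has an itinerary $a$ with positive
gaps. In the latter case it can be joined to $\theta_a$ through functions with itinerary $a$: align the
turning times by a reparametrization, and interpolate linearly. If some gap is smaller than $\pi$,
Proposition \ref{flat} reduces the number of turning points. Repeating this, we reach either a monotone
function or an itinerary with all gaps at least $\pi$.

The monotone functions occur only for $w\ne0$. They are all feasible and form a convex set, so they give
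one component. An itinerary with all gaps at least $\pi$ has a $2$-swing, so it cannot occur for $R\le2$.
This proves (1).

For $2<R\le3$ we have $M=2$. By Proposition \ref{convex}, for each $n\ge1$ the feasible itineraries with all
gaps at least $\pi$ form a convex set which meets $A_\emptyset$. So they give one component. It remains to
see that different $n$ give different components. Represent $n\ge1$ by $\theta_a$ with $a\in A_\emptyset$,
and $n=0$ by $\theta(s)=2\pi ws$. Given a path between two such representatives, sample it with $N$ large
and divisible enough that their turning times are nodes. This gives a path in $F_N$. Near the sample of a
representative, $y\in Q_I$ for exactly $n$ tuples $I$, one for each maximum. By Proposition \ref{cycle} the
two values of $n$ agree.
\end{proof}

For the spheres we need one more supply of tracks. Call a gap \emph{long} if it is at least $2\pi$.

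\begin{lemma}\label{chain}
An itinerary in which there is a long gap among every $k$ consecutive gaps is $R$-feasible for all $R>k+1$.
\end{lemma}

\begin{proof}
The long gaps separate the turning points into groups of size at most $k$. For each group, draw its arcs one
after another on unit circles. Include the two circles belonging to the adjacent long gaps. The centers form
a polygonal line with at most $k$ edges, each of length $2$. Translate it so that its midpoint is at $0$.
All the centers are then within distance $k$ of $0$.

Along a long gap the tangent takes every direction. So by inserting one straight segment we can carry the
center from its position in one group to its position in the next. The resulting track lies in the closed
disc of radius $k+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
For $M=2$ this follows from Theorem \ref{comp}(2), so let $M\ge3$. Let $2n$ be the even one of $M+1,M+2$.
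We define a family of itineraries $a(g)\in\Theta_n$, with $a_0=0$, parametrized by
$$g=(g_1,\dots,g_{M-1})\in B=[0,2\pi]^{M-1}.$$
Take $g_{2n-1}$ to be a large constant, and $g_M=2\pi$ if $M<2n-1$. The gap $g_0$ is then determined by
$\sum(-1)^ig_i=2\pi w$, and it is long if the constant is large enough.

By Lemma \ref{chain} with $k=M$, every $a(g)$ is feasible for all radii greater than $M+1$.
If $g\in\partial B$ then some $g_l$ is either long or zero, and a zero gap may be deleted. In both cases
Lemma \ref{chain} applies with $k=M-1$, so $a(g)$ is $R$-feasible. By Lemma \ref{lift} we obtain a map
$(B,\partial B)\to(\Imm,X_R)$. Its restriction to $\partial B$ is our sphere, and it is null-homotopic in
$\Imm$.

Suppose the sphere bounds a mod $2$ chain in $X_R$, which we may take to consist of curves of rotation
number $w$. Normalize angle functions by $\theta(0)=0$, and sample the chain with $N$ a large multiple of
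$2n$. By Lemma \ref{sample}, the samples $y(g)$ of $\theta_{a(g)}$, $g\in\partial B$, then bound in $F_N$.
We reach a contradiction by showing that this cycle has intersection number $1$ with $Z$.

Let $g\in\partial B$ and $y(g)\in Q_I$. Each inner block contains a turning point, of odd index for the
upper blocks and of even index for the lower ones. No long gap lies between these $M-1\ge2$ turning points,
so up to translation they are among $a_1,\dots,a_M$. Their indices alternate in parity and the first is
odd, so they are $a_1,\dots,a_{M-1}$. Hence
$$g_1=\dots=g_{M-2}=\pi,\qquad g_{M-1}\in\{0,2\pi\}.$$
If $g_{M-1}=0$, then after $a_M$ the function leaves the strip on the level of block $M-1$, so there is no
$M$-swing. If $g_{M-1}=2\pi$ there is one. Each of its inner blocks is a single node, so $I$ is unique, and
$Q_I$ coincides with $L_I$ near $y(g)$. The facet $g_{M-1}=2\pi$ of $B$ has coordinates
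$g_1,\dots,g_{M-2}$, and $L_I$ is cut out on it by setting each of them equal to $\pi$. So the sphere meets
$Z$ exactly once, transversally.
\end{proof}

The proof shows that for $M\ge3$ these spheres become null-homotopic as soon as the radius exceeds $M+1$,
at which point essential spheres of the next dimension appear. The full homotopy type of $X_R$ remains to be
determined.

\end{document}
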